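\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\BC}{{\mathbb C}}\newcommand{\BI}{{\mathbb I}}
\newcommand{\BN}{{\mathbb N}}\newcommand{\BR}{{\mathbb R}}
\newcommand{\BT}{{\mathbb T}}\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}\newcommand{\cS}{{\mathcal S}}
\newcommand{\cW}{{\mathcal W}}\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\kr}{\operatorname{Ker}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ISC}{\BI_{\mathrm{SC}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
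\newcommand{\sbm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\newcommand{\ands}{\quad\mbox{and}\quad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[EAE does not imply SC on a single space]{Equivalence after extension does not imply Schur coupling, even on a single Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schur coupling (SC) of Banach space operators implies equivalence after extension (EAE). The known counterexamples to the converse involve two non-isomorphic spaces. We construct a separable Banach space, isomorphic to its square, on which there are two operators that are EAE but not SC. We also determine which sets occur as the set of indices of the Schur coupled Fredholm operators on a pair of Banach spaces: they are exactly the nonempty unions of subgroups of $\BZ$. This disproves a conjecture of ter Horst and Laustsen. Finally, we characterize SC for arbitrary operators when one of the spaces is a finite sum of classical spaces. In particular, if one space is a finite sum of spaces $\ell^p$ and $c_0$, then EAE and SC can differ only when the two spaces are essentially incomparable.
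\end{abstract}

\maketitle

\section{Introduction}

In what follows $\cX$ and $\cY$ are complex Banach spaces, $\cB(\cX,\cY)$ is the space of bounded linear operators from $\cX$ to $\cY$, and $U\in\cB(\cX)$, $V\in\cB(\cY)$. Isomorphism of Banach spaces is denoted by $\simeq$. The remaining terminology is collected at the end of this section.

The relations {\em equivalence after extension (EAE)}, {\em matricial coupling (MC)} and {\em Schur coupling (SC)} grew out of the coupling method for integral equations \cite{BGK84}. One always has SC $\Rightarrow$ EAE $\Leftrightarrow$ MC \cite{BGK84,BT92,BT94}, and Bart and Tsekanovskii \cite{BT94} asked when EAE implies SC. It does for Hilbert space operators \cite{tHR13,T14} and for inessential operators \cite{tHMRRW18}. Ter Horst, Messerschmidt, Ran and Roelands showed that it does not in general. By \cite[Theorem 2.1]{tHMRR19}, EAE operators on essentially incomparable spaces are Fredholm, and they are SC exactly when their index is $0$.

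Two later papers go beyond essential incomparability. Relatively regular operators are studied in \cite{tHMR20}, which contains a further counterexample. Ter Horst and Laustsen \cite{tHL24} treat Fredholm operators on arbitrary spaces. They prove that two such operators which are EAE are SC exactly when their index lies in a set $\ISC(\cX,\cY)$ that depends only on the spaces, and they conjecture that this set is a subgroup of $\BZ$ \cite[Theorem 1.6 and Remark 1.8]{tHL24}. For $\cX\simeq\cY$ all results we know of are affirmative; see \cite[Proposition 5.1]{tHMRR19} and \cite[Proposition 6.1]{tHMR20}.

We prove three theorems. The first, Theorem \ref{T:main}, says that EAE does not imply SC even if $\cX=\cY\simeq\cX\oplus\cX$. The obstruction comes from the suspensions of the Hopf map, and the proof occupies Sections \ref{S:main}--\ref{S:James}. The second, Theorem \ref{T:index}, lists all sets $\ISC(\cX,\cY)$. The condition ``index $0$'' of \cite{tHMRR19} can be replaced by membership of any nonempty union of subgroups of $\BZ$, and by no other condition on the index, so the conjecture of \cite{tHL24} is false. The third, Theorem \ref{T:classical}, characterizes SC with no restriction on $U$, $V$ or $\cX$, when $\cY$ is a finite sum of spaces such as $c_0$, $\ell^p$, $L^p$ and $C[0,1]$.

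We turn to the definitions. Operators $U$ and $V$ are {\em equivalent} if $U=EVF$ with $E$ and $F$ invertible. They are {\em EAE} if $U\oplus I_{\cX_0}$ and $V\oplus I_{\cY_0}$ are equivalent for some Banach spaces $\cX_0$ and $\cY_0$. This is an equivalence relation, and one can always take $\cX_0=\cY$ and $\cY_0=\cX$ \cite{tHR13}. They are {\em MC} if there is an invertible operator on $\cX\oplus\cY$, called a {\em coupling}, of the form
\begin{equation}\label{MC}
\mat{U&b\\c&d}\quad\mbox{with}\quad \mat{U&b\\c&d}^{-1}=\mat{a'&b'\\c'&V}.
\end{equation}
They are {\em SC} if there are operators $A,B,C,D$, with $A$ and $D$ invertible, such that
\begin{equation}\label{SC}
U=A-BD^{-1}C\ands V=D-CA^{-1}B.
\end{equation}
The same formulas define MC and SC for two elements of a unital algebra.

By \eqref{SC}, $U$ and $V$ are SC if and only if they are equivalent to $I_\cX-ST$ and $I_\cY-TS$, respectively, for some $S\in\cB(\cY,\cX)$ and $T\in\cB(\cX,\cY)$. It is well known that this happens if and only if some coupling \eqref{MC} has $d$ invertible. Indeed, $\sbm{I-ST&S\\-T&I}$ has inverse $\sbm{I&-S\\T&I-TS}$. Conversely, if $d$ is invertible, then so is $A=U-bd^{-1}c$, and one can take $S=-A^{-1}bd^{-1}$ and $T=c$.

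The set $\ISC(\cX,\cY)$ consists of the indices of the Fredholm operators of the form $I_\cX-ST$, with $S$ and $T$ as above. The spaces $\cX$ and $\cY$ are {\em essentially incomparable} if every operator of this form is Fredholm. We refer to \cite{A04} for this notion, and for the standard facts on semi-Fredholm, strictly singular and inessential operators used below. The unit circle is denoted by $\BT$.

\section{SC and EAE differ on a space isomorphic to its square}\label{S:main}

Our first main result reads as follows.

\begin{theorem}\label{T:main}
There exist a Banach space $\cX$ with separable bidual and $\cX\simeq\cX\oplus\cX$, and operators $U,V\in\cB(\cX)$ that are EAE but not SC.
\end{theorem}

We first find an example in a Banach algebra and then transfer it to a Banach space. The two propositions needed for this are proved in Sections \ref{S:Hopf} and \ref{S:James}.

\begin{proposition}\label{P:Hopf}
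There exist a unital Banach algebra $\cR$ and an invertible matrix $\sbm{a&b\\c&d}$ over $\cR$, with inverse $\sbm{a'&b'\\c'&d'}$, such that:
\begin{itemize}
\item[(1)] $d'$ has no right inverse;
\item[(2)] no path of left invertible columns over $\cR$ joins $\sbm{a\\c}$ to $\sbm{1\\0}$;
\item[(3)] there is an invertible $1\times2$ matrix over $\cR$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{P:transfer}
Let $\cA_0$ be a finitely generated unital subalgebra of a unital Banach algebra $\cA$. Then there exist a Banach space $\cX$ with separable bidual and unital homomorphisms $\iota:\cA_0\to\cB(\cX)$ and $\pi:\cB(\cX)\to\cA$ such that $\pi\iota$ is the inclusion map.
\end{proposition}

Condition (2) concerns a single coupling, whereas all couplings must be excluded. The next lemma achieves this by a first order perturbation.

\begin{lemma}\label{L:rigid}
Assume that a unital Banach algebra $\cR$ has an invertible matrix satisfying (1) and (2) of Proposition \ref{P:Hopf}. Then $\cR$ is a unital subalgebra of a Banach algebra $\cA$ that contains two elements which are MC but not SC.
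\end{lemma}

\begin{proof}[\bf Proof]
Let $\cN$ be the projective tensor product $\cR\widehat\otimes\cR$, with the bimodule structure $r(x\otimes y)r'=rx\otimes yr'$. Let $\cA=\cR\oplus\cN$ with $\cN^2=0$, and write $x=x_0+x_1$ accordingly. The matrix $\sbm{a+1\otimes1&b\\c&d}$ is invertible over $\cA$, and it shows that
\[
u=a+1\otimes1\ands v=d'-c'\otimes b'
\]
are MC. Suppose that $u$ and $v$ satisfy \eqref{SC} in $\cA$. Put $\alpha=CA^{-1}$ and $\beta=D^{-1}C$. Then $u+B\beta=A$ and $\alpha u=v\beta$. Hence $a+B_0\beta_0=A_0$ is invertible, and
\[
\alpha_0a=d'\beta_0,\qquad \alpha_0\otimes1+\alpha_1a=d'\beta_1-c'\otimes b'\beta_0 .
\]
By (1), the closure of $d'\cR$ is a proper right ideal. It does not contain $c'$, because $c'b+d'd=1$. Choose a bounded functional $f$ that vanishes on $d'\cR$ and has $f(c')=1$. Applying $f\otimes\mathrm{id}$ to the second identity gives $b'\beta_0\in\mu1+\cR a$, where $\mu=-f(\alpha_0)$. Since $cb'+dd'=1$, we get
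\[
\beta_0=cb'\beta_0+d\alpha_0a=\mu c+ya\quad\mbox{for some }y\in\cR .
\]

It follows that $\sbm{a\\c}$ and $\sbm{a\\\beta_0}$ are joined by a path of left invertible columns. If $\mu\ne0$, use $\sbm{a\\\mu_tc+tya}$, where $\mu_t$ runs from $1$ to $\mu$ in $\BC\setminus\{0\}$. If $\mu=0$, then $(1+B_0y)a=A_0$, so $a$ is left invertible and the straight line will do. Continue along the straight lines
\[
\sbm{a\\\beta_0}\to\sbm{a+B_0\beta_0\\\beta_0}\to\sbm{A_0\\1}\to\sbm{1\\1}\to\sbm{1\\0}.
\]
These consist of left invertible columns, which contradicts (2).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:main}]
Take $\cR$ from Proposition \ref{P:Hopf} and $u,v\in\cA$ from Lemma \ref{L:rigid}. Let $\cA_0$ be generated by the entries of a coupling of $u$ and $v$, of an invertible $1\times 2$ matrix, and of their inverses. Take $\cX$, $\iota$ and $\pi$ from Proposition \ref{P:transfer}. Applying $\iota$ entrywise shows that $\cX\simeq\cX\oplus\cX$, and that $U=\iota(u)$ and $V=\iota(v)$ are MC, hence EAE. If they were SC, then applying $\pi$ to \eqref{SC} would show that $u$ and $v$ are SC.
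\end{proof}

\begin{example}
If $\cX\simeq\cX\oplus\cX$ is not required, then Section \ref{S:Hopf} can be skipped. Take $\cR=C(S^3)$, with $S^3\subset\BC^2$, and the matrix $\sbm{z&-\bar w\\w&\bar z}$. Here $d'=z$, and the first column is the inclusion $S^3\to\BC^2\setminus\{0\}$, which is not null-homotopic. So Lemma \ref{L:rigid} applies.
\end{example}

\begin{corollary}
For $\cX$ as in Theorem \ref{T:main}, SC is not transitive on $\cB(\cX)$.
\end{corollary}

\begin{proof}[\bf Proof]
The operators $U\oplus I_\cX$ and $V\oplus I_\cX$ are equivalent to one and the same $W\in\cB(\cX)$. Both $U$ and $V$ are SC with $W$.
\end{proof}

\section{Two isometries that are not homotopic}\label{S:Hopf}

In this section we prove Proposition \ref{P:Hopf}. Let $\Sigma$ be the unit sphere of the Hilbert space $\cH=\ell^2\otimes\ell^2$, on which each $b\in\cB(\ell^2)$ acts as $b\otimes I$. Among the bounded functions $\BT\times\Sigma\to\cB(\cH)$, let $\cR_0$ be the $*$-algebra generated by the constants $b\in\cB(\ell^2)$, the coordinate $\lambda\in\BT$, and the projection valued function $p(\lambda,\xi)=\langle\,\cdot\,,\xi\rangle\xi$. Let $\cR$ be its uniform closure. It contains the unitary
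\[
u=1+(\lambda-1)p .
\]
The use of the tautological vector $\xi$ is inspired by the nontrivial field of Hilbert spaces of Dixmier and Douady \cite{DD63}.

\begin{lemma}\label{L:nothom}
Let $s\in\cB(\ell^2)$ be a non-surjective isometry. Then no path of left invertible elements of $\cR$ joins $s$ to $us$.
\end{lemma}

We use the following classical fact \cite{W42}. For $k\ge1$, the loop
\begin{equation}\label{loop}
L(\lambda,\theta)=(\lambda\theta_1,\theta_2,\ldots,\theta_k)\qquad(\lambda\in\BT)
\end{equation}
is not null-homotopic in the space of continuous self-maps of $S^{2k}=\BC^k\cup\{\infty\}$ that fix $\infty$. Indeed, the $J$-homomorphism sends the generator of $\pi_1(SO(2k))$ to the iterated suspension of the Hopf map, which is nonzero in $\pi_{2k+1}(S^{2k})$.

\begin{proof}[\bf Proof]
Suppose that $(w_t)_{0\le t\le1}$ is such a path. The left invertible elements form an open set, so we may take the path polygonal with vertices in $\cR_0$. There is a $\delta>0$ with $\|w_t(\lambda,\xi)\xi\|\ge\delta$ for all $t,\lambda,\xi$.

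We have $p(\lambda,\xi)b\xi=\langle b\xi,\xi\rangle\xi$. Applying this repeatedly to the words that occur in the vertices, we find $b_1=s,b_2,\ldots,b_k\in\cB(\ell^2)$ such that
\[
w_t(\lambda,\xi)\xi=\beta_t(\lambda,\Theta(\xi))\xi,\qquad
\Theta(\xi)=(\langle b_j\xi,\xi\rangle)_{j=1}^k\in\BC^k .
\]
Here $\beta_t(\lambda,\theta)\in\cB(\ell^2)$ is polynomial in $\lambda^{\pm1}$ and $\theta$, and continuous and piecewise linear in $t$. We can take $\beta_0=s$ and $\beta_1=s+(\lambda-1)\theta_1$.

Fix $0<\varepsilon<\min(\delta,\frac12)$ and put $\gamma(b)=\inf_{\|h\|=1}\|bh\|$. Let $(h_n)$ be dense in the unit sphere of $\ell^2$, and let $(e_n)$ be an orthonormal basis. Define $\xi(b)\in\Sigma$ by normalizing the nonzero vector
\[
\sum_n2^{-n}\max\{0,\gamma(b)+\varepsilon-\|bh_n\|\}\,h_n\otimes e_n .
\]
Then $\xi(b)$ depends continuously on $b\in\cB(\ell^2)$, and
\begin{equation}\label{select}
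\|b\,\xi(b)\|\le\gamma(b)+\varepsilon .
\end{equation}
The function $m(b)=\Theta(\xi(b))$ is bounded and continuous. Put
\[
N_t(\lambda,\theta)=\theta-m(\beta_t(\lambda,\theta)).
\]
If $N_t(\lambda,\theta)=0$, then $b=\beta_t(\lambda,\theta)$ and $\xi=\xi(b)$ satisfy $b\xi=w_t(\lambda,\xi)\xi$. So \eqref{select} gives
\begin{equation}\label{key}
N_t(\lambda,\theta)=0\ \Longrightarrow\ \gamma(\beta_t(\lambda,\theta))\ge\delta-\varepsilon>0 .
\end{equation}

Let $\chi(b)=0$ if $b$ is invertible, and $\chi(b)=\min(1,\gamma(b))$ otherwise. Invertibility is locally constant on the open set $\{\gamma>0\}$. Hence $\chi$ is continuous, and $\gamma(\beta_t)=0$ on the boundary of $\Omega=\{(t,\lambda,\theta):\chi(\beta_t)>0\}$. Define $G_t=N_t/\chi(\beta_t)$ on $\Omega$, and $G_t=\infty$ elsewhere, including at $\theta=\infty$. By \eqref{key} and the boundedness of $m$, this is a homotopy of loops of self-maps of $S^{2k}$ that fix $\infty$. The loop $G_0(\lambda,\theta)=\theta-m(s)$ is constant. We reach a contradiction by deforming $G_1$ to \eqref{loop}.

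Write $\mu=(\lambda-1)\theta_1$, so that $\beta_1=s+\mu$. Then $\chi(\beta_1)>0$ exactly when $|\mu|<1$, and $N_1-L$ is bounded on that set. If $|\mu|=1$, then $\gamma(s+\mu)=0$, and \eqref{select} shows that the first coordinate of $m(s+\mu)$ is within $\varepsilon$ of $-\mu$. The first coordinate of $N_1$ is then within $\varepsilon$ of $\theta_1+\mu=\lambda\theta_1$, while $|\theta_1|\ge\frac12$. Thus no convex combination of $N_1$ and $L$ vanishes where $|\mu|=1$. Replacing the numerator of $G_1$ by these convex combinations deforms $G_1$ to $L/\chi(\beta_1)$. Finally, $L$ vanishes only at $\theta=0$, where $\chi(\beta_1)=1$. So $L/((1-r)\chi(\beta_1)+r)$, $0\le r\le1$, deforms this loop to $L$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{P:Hopf}]
Choose isometries $s_1,s_2\in\cB(\ell^2)$ with $s_1s_1^*+s_2s_2^*=1$. The row $[s_1\ s_2]$ is invertible, which gives (3). Take the unitary matrix $[s_i^*us_j]_{i,j=1}^2$. Multiplication by $[s_1\ s_2]$ sends its first column to $us_1$ and sends $\sbm{1\\0}$ to $s_1$, so (2) follows from Lemma \ref{L:nothom}. At $\lambda=-1$ and any $\xi$ with $\|s_2^*\xi\|^2=\frac12$, the value of $d'=s_2^*u^*s_2$ is a projection of corank one. This gives (1).
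\end{proof}

\begin{remark}
The unitary $w=u(1+(\bar\lambda-1)s_2ps_2^*)$ is trivial in $K_1(\cR)$ and satisfies $ws_1=us_1$. So the properly infinite $C^*$-algebra $\cR$ is not $K_1$-injective. The existence of such algebras was asked for in \cite{BRR08} and is the main result of \cite{P26}; see also the earlier preprint \cite{B16}. We gave a direct proof because we need property (3) as well.
\end{remark}

\section{James type spaces with prescribed quotient algebras}\label{S:James}

In this section we prove Proposition \ref{P:transfer}. We use the action of $\cB(\cX)$ on $\cX^{**}/\cX$, which is studied in \cite{GST95}. Restricting this action by means of mutually incomparable James type norms is an idea of Read \cite{R89}. Encoding an algebra by a system of subspaces is classical \cite{Br67}.

\begin{lemma}\label{L:James}
Let $\cE_1,\ldots,\cE_r$ be closed subspaces of a separable Hilbert space $\cE$, and let $\cL$ be the algebra of operators on $\cE$ that leave each of them invariant. Then there exist a Banach space $\cX$ with separable bidual and unital homomorphisms $\iota:\cL\to\cB(\cX)$ and $\pi:\cB(\cX)\to\cL$ with $\pi\iota=\mathrm{id}$.
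\end{lemma}

\begin{proof}[\bf Proof]
Let $(\cN_j)$ be a sequence in which each of $\{0\},\cE_1,\ldots,\cE_r$ occurs infinitely often. Starting from $\varepsilon_1=1$, choose $n_j\in\BN$ and $\varepsilon_j>0$ such that, with $M_j=n_j\varepsilon_j$,
\[
M_j\ge j(1+M_1+\cdots+M_{j-1})\ands\varepsilon_{j+1}\le\min(\varepsilon_j,1/n_j).
\]
Partition $\BN$ into sets $J_j$ of size $n_j$, and put $p_i(e)=\varepsilon_j\dist(e,\cN_j)^2$ for $i\in J_j$. For a sequence $x=(x_k)$ in $\cE$ let
\[
v(x)^2=\sup\sum_{i\in F}p_i(x_{b_i}-x_{a_i}),\qquad \|x\|=\sup_k\|x_k\|+v(x).
\]
The supremum is over all finite $F\subset\BN$ and all pairwise disjoint intervals $[a_i,b_i]$, $i\in F$, placed in any order. Let $\widehat\cX$ be the Banach space of sequences of finite norm, and let $\cX$ be its closed subspace of null sequences. The projections $P_n$ onto the first $n$ coordinates have norm at most $2$. We record three facts.

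First, every $x\in\widehat\cX$ converges in $\cE$. Otherwise $x$ has increments of norm at least some $\delta>0$ on infinitely many disjoint intervals. Then $v(x)^2\ge M_j\delta^2$ whenever $\cN_j=\{0\}$, which is impossible.

Second, $P_nx\to x$ for $x\in\cX$. Suppose that $v(x-P_nx)>\delta$ for infinitely many $n$. Since $x_k\to0$, the contribution of an interval that straddles $n$, and that of any fixed finite set of labels $i$, tend to $0$. So there are families of intervals arbitrarily far out, with arbitrarily large labels, that contribute at least $\delta^2/2$ to $v(x)^2$. Joining such families gives $v(x)=\infty$.

Third, a sum $y$ of $m$ successive finitely supported vectors of norm at most one has $v(y)^2\le5m$. Indeed, the intervals within single blocks contribute at most $m$ in total, and at most $m$ others contribute at most $4$ each. So bounded block sequences are weakly null.

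Thus the $P_n$ give a shrinking Schauder decomposition of $\cX$ into copies of the reflexive space $\cE$. By the usual description of the bidual, $\cX^{**}=\widehat\cX$, and weak$^*$ convergence implies weak convergence in each coordinate. The map $x\mapsto\lim x_k$ identifies $\cX^{**}/\cX$ with $\cE$, so $\cX^{**}$ is separable. Let $\pi(T)\in\cB(\cE)$ be induced by $T^{**}$, and let $\iota$ be the coordinatewise action of $\cL$. These are unital homomorphisms with $\pi\iota=\mathrm{id}$. It remains to show that $\pi(T)\in\cL$.

Let $e\in\cE_l$ be a unit vector, and suppose that $\delta=\dist(\pi(T)e,\cE_l)>0$. Choose a functional $\varphi$ of norm one that vanishes on $\cE_l$ and has $\varphi(\pi(T)e)=\delta$. With $\bar e=(e,e,\ldots)$, the numbers $c_{n,k}=\varphi((TP_n\bar e)_k)$ satisfy
\[
\lim_kc_{n,k}=0\ands\lim_k\lim_nc_{n,k}=\delta .
\]
Fix $j$ with $\cN_j=\cE_l$. We can choose successively $m_1<a_1<m_1'<b_1<m_2<\cdots<b_{n_j}$ such that, for $n$ among the $m_i,m_i'$ and $k$ among the $a_i,b_i$, the number $c_{n,k}$ is as close as we please to $0$ if $n<k$, and to $\delta$ if $n>k$. Put
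\[
x=\sum_{i=1}^{n_j}(P_{m_i'}-P_{m_i})\bar e .
\]
Then $\varphi((Tx)_{a_i})$ is close to $\delta$ and $\varphi((Tx)_{b_i})$ is close to $0$. Using the labels in $J_j$, we get $\|Tx\|^2\ge M_j\delta^2/2$. On the other hand, $x$ takes the values $0$ and $e$, it has $2n_j$ jumps, and $p_i(e)=0$ for $i\in J_j$. Hence
\[
v(x)^2\le M_1+\cdots+M_{j-1}+2n_j\varepsilon_{j+1},
\]
so $\|x\|^2\le6M_j/j$. For large $j$ this contradicts the boundedness of $T$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{P:transfer}]
Scale the generators $a_1,\ldots,a_n$ of $\cA_0$ so that $\sum\|a_i\|^2<1$. Evaluation of words then defines a bounded map into $\cA$ from the $\ell^2$-space over the free monoid on $n$ letters. Its range $\cH$, with the quotient norm, is a separable Hilbert space in which $\cA_0$ is dense. Left and right multiplication by $a_i$ are bounded on $\cH$, because they are induced by isometries of the $\ell^2$-space.

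Apply Lemma \ref{L:James} to $\cE=\cH\oplus\cH$, with the two coordinate subspaces, the diagonal, and the graphs of the right multiplications by the $a_i$. Then $\cL$ consists of the operators $\theta\oplus\theta$ for which $\theta$ commutes with these right multiplications. For such $\theta$ we have $\theta(h)=\theta(1)h$ in $\cA$, first for $h\in\cA_0$ and then for $h\in\cH$ by continuity. So $\theta\oplus\theta\mapsto\theta(1)$ is a unital homomorphism $\cL\to\cA$. Left multiplication gives a unital homomorphism $\cA_0\to\cL$, and the composition of the two is the inclusion. Now compose them with the maps of Lemma \ref{L:James}.
\end{proof}

\section{The indices of SC Fredholm operators need not form a group}\label{S:index}

Our second main result describes all possible sets $\ISC(\cX,\cY)$.

\begin{theorem}\label{T:index}
For a subset $\BI$ of $\BZ$ the following are equivalent:
\begin{itemize}
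\item[(1)] $\BI=\ISC(\cX,\cY)$ for some Banach spaces $\cX$ and $\cY$;
\item[(2)] $\BI$ is a nonempty union of subgroups of $\BZ$.
\end{itemize}
In that case $\cX$ and $\cY$ can be chosen separable, and such that both admit Fredholm operators of every index.
\end{theorem}

\begin{example}
Take $\BI=2\BZ\cup3\BZ$, or $\BI=\BZ\setminus\{-1,1\}$. By \cite[Theorem 1.6]{tHL24}, in the second case two Fredholm operators that are EAE fail to be SC exactly when their index is $\pm1$.
\end{example}

The space $\cX$ will not depend on $\BI$. It is a subspace of a Gowers--Maurey space; such subspaces are also used in \cite{AG00,tHL24}. Let $\BT^\infty$ be the torus with coordinates $\lambda_0,\lambda_1,\ldots$, and let $\cC$ be the algebra of smooth functions of finitely many of these coordinates.

\begin{proposition}\label{P:symbol}
There exist a Banach space $\cX$ with a basis and without copies of $c_0$, a unital homomorphism $F\mapsto\sigma_F$ from $\cB(\cX)$ to $C(\BT^\infty)$, and a map $\Op:\cC\to\cB(\cX)$ that is a unital homomorphism modulo the compact operators, such that:
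\begin{itemize}
\item[(1)] for each $\lambda\in\BT^\infty$ there is an infinite dimensional closed subspace $\cX_\lambda$ on which $F-\sigma_F(\lambda)I$ is strictly singular for every $F\in\cB(\cX)$;
\item[(2)] $\sigma_{\Op(f)}=f$ for $f\in\cC$;
\item[(3)] if $F$ is Fredholm, then $\sigma_F$ has no zeros, and the index of $F$ is minus the winding number of $\sigma_F$ in the variable $\lambda_0$.
\end{itemize}
\end{proposition}

We recall the result on which the proof rests. For infinite sets $A,B\subset\BN$, the {\em spread} from $A$ to $B$ maps the unit vectors $e_a$, $a\in A$, onto the $e_b$, $b\in B$, in increasing order, and maps the other unit vectors to $0$. A set $\cS$ of spreads is {\em proper} if it is closed under composition and adjoints and if, for any two distinct matrix positions, only finitely many of its members are nonzero in both.

\begin{theorem}[{Gowers and Maurey \cite[Theorem 5]{GM97}}]\label{T:GM}
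For each proper set $\cS$ there is a Banach space $\cG$, with normalized bimonotone basis $(e_n)$, with the following properties. Put $\|x\|_{(n)}=\sup\sum_{i=1}^n\|E_ix\|$, where $E_1,\ldots,E_n$ are projections onto successive intervals.
\begin{itemize}
\item[(a)] The members of $\cS$ are contractions, and $\|x\|_{(n)}\le\log_2(n+1)\|x\|$.
\item[(b)] If $\cX\subset\cG$ is spanned by a block basis, then the restrictions to $\cX$ of linear combinations of members of $\cS$ are dense in $\cB(\cX,\cG)$ for the seminorm
\[
\tn{T}=\sup\big\{\limsup_n\|Ty_n\|:\ y_n\in\cX\mbox{ successive},\ \|y_n\|_{(n)}\le1\big\}.
\]
\end{itemize}
\end{theorem}

\begin{proof}[\bf Proof of Proposition \ref{P:symbol}]
{\em Step 1: the ambient space.} Consider the group of pairs $(k,v)$, where $k\in\BZ$ and $v=(v_1,v_2,\ldots)$ is a finitely supported integer sequence. Denote its unit vectors by $\delta_0,\delta_1,\ldots$, and let
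\[
\Gamma=\Big\{(k,v):\ v_j\ge0\mbox{ for all }j,\ \sum_j jv_j\le k\Big\}.
\]
This is the free abelian monoid on $\delta_0$ and the elements $j\delta_0+\delta_j$, $j\geq 1$. Each {\em level}, obtained by fixing $k$, is finite, so the lexicographic order identifies $\Gamma$ with $\BN$. For $a,b\in\Gamma$ the spread from $a+\Gamma$ to $b+\Gamma$ is a translation. These spreads form a proper set $\cS$. Indeed, two translates of $\Gamma$ intersect in a translate of $\Gamma$, and each point lies in only finitely many sets $a+\Gamma$ with $a\in\Gamma$.

Let $\cG$ be given by Theorem \ref{T:GM}. By (a) it contains no copy of $c_0$. Let $R_g\in\cS$ be translation by $g$, with domain $\Gamma\cap(\Gamma-g)$. We use three elementary facts. Translations within $\Gamma$ preserve norms. The projections onto the sets $\{v_j\ge r\}$ belong to $\cS$. Multiplying the $k$-th level by $\mu_k$, for $k$ in an interval, has norm at most $\max|\mu_k|+\sum|\mu_{k+1}-\mu_k|$, by summation by parts. The restriction of a vector to a fixed $v$ will be called a {\em row}.

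\smallskip
{\em Step 2: the subspace.} Fix rationally independent $\alpha_j\in(0,1]$, and put $\Lambda(s)=(e^{i\alpha_js})_{j\ge1}$. We shall choose $q_m\in(0,1)$ and $r_m\in\BN$, and after that consecutive intervals $I_1,I_2,\ldots$ of integers. Let
\[
C_m=\{-r_m,\ldots,r_m\}^m\ands c_m=(r_m+m,\ldots,r_m+m)\in\BZ^m,
\]
and write $|v|=\sum|v_j|$. For $k\in I_n$ put $s_k=n+(k-\min I_n)/|I_n|$ and
\[
x_k=(n+1-s_k)y_{k,n}+(s_k-n)y_{k,n+1},\qquad
y_{k,m}=\sum_{v\in C_m}q_m^{|v|}\Lambda(s_k)^{-v}e_{(k,c_m+v)} .
\]
We require $|I_n|\to\infty$, and $\min I_n$ so large that $k-\sum jv_j\ge n$ on the support of $x_k$. Then for each $a\in\Gamma$ these supports eventually lie in $a+\Gamma$. The $x_k$ form a block basis, and we let $\cX$ be their closed span. Define
\[
M_0x_k=x_{k+1}\ands M_jx_k=\Lambda_j(s_k)x_k\quad(j\ge1).
\]
We claim that the parameters can be chosen such that
\begin{equation}\label{error}
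\|(M_j-R_{\delta_j})x\|\le2^{1-n}\quad\mbox{whenever }0\le j\le n,\ x=\sum_{k\in I_n}a_kx_k,\ \|x\|\le1 .
\end{equation}

Such an $x$ is the sum of two parts $x'=\sum b_ky_{k,m}$, with $m=n$ and $m=n+1$. The projection onto $\{v_{n+1}\ge1\}$ separates them, so $\|x'\|\le2$. Each row of $x$ has norm at most $2^{n+1}$. This applies in particular to the central row $\sum b_ke_{(k,c_m)}$ of $x'$.

Let $j\ge1$. Let $N$ multiply the coordinate $(k,c_m+v)$ by $q_m$ if $v_j\ge1$, and by $q_m^{-1}$ otherwise. Then $\|N-I\|\le2(q_m^{-1}-q_m)$. The vectors $\sum b_k\Lambda_j(s_k)y_{k,m}$ and $NR_{\delta_j}x'$ both have coefficient $b_kq_m^{|v|}\Lambda(s_k)^{\delta_j-v}$ at $(k,c_m+v)$, the first for $v\in C_m$ and the second for $v\in C_m+\delta_j$. So they differ in $2(2r_m+1)^{m-1}$ rows. In these rows $|v|\ge r_m$, and $\Lambda(s_k)^{\delta_j-v}$ has variation at most $m(r_m+1)$ on $I_n$. The contribution of $x'$ to \eqref{error} is therefore at most
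\[
4(q_m^{-1}-q_m)+2^{m+2}(2r_m+1)^{m-1}\big(1+m(r_m+1)\big)q_m^{r_m}.
\]
Choose first $q_m$ and then $r_m$ to make this at most $2^{-m}$.

Let $j=0$. Translating and adding the two central rows gives $\|\sum a_ke_{(k,0)}\|\le2^{n+2}$. For $n\le s_k\le n+1$, the coefficient of $x_k$ in row $v$ is $\Phi_v(s_k)$, for finitely many smooth functions $\Phi_v$ on $[n,n+1]$ that do not depend on $I_n$. The sequences $\Phi_v(s_{k+1})-\Phi_v(s_k)$, $k\in I_n$, have maximum and variation $O(1/|I_n|)$. So \eqref{error} holds once $|I_n|$ is large enough. This proves the claim.

\smallskip
{\em Step 3: the map $\Op$.} A {\em tail} is the closed span of $\{x_k:k\ge l\}$. Write $E\approx E'$ if the norm of $E-E'$ on the $l$-th tail tends to $0$; then $E-E'$ is compact. By \eqref{error}, $M_j$ is bounded on $\cX$ and $M_j\approx R_{\delta_j}$. Since $R_{\delta_j}$ is isometric on a tail, $M_j$ maps some tail isomorphically onto a tail. Hence the backward shift and the inverse diagonal operators are bounded. We denote them by $M_j^{-1}$. On a tail,
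\[
M_j^{-1}-R_{-\delta_j}=R_{-\delta_j}(R_{\delta_j}-M_j)M_j^{-1},
\]
so $M_j^{-1}\approx R_{-\delta_j}$. Any two members of $\cS$ that translate by the same $g$ agree on a tail. Thus every product $M^g$ of the $M_j^{\pm1}$ with total exponent $g$ satisfies $M^g\approx R_g$.

Modulo the compact operators, $g\mapsto M^g$ is therefore a group homomorphism whose values have norm at most $1$. Each $f\in\cC$ has an absolutely convergent Fourier series $\sum f_g\lambda^g$. Let $\Op(f)$ be any representative of $\sum f_gM^g$, the sum being taken in the Calkin algebra of $\cX$.

Fix $\lambda\in\BT^\infty$. By Kronecker's theorem, $(\lambda_j)_{j\ge1}$ is a cluster point of the sequence $\Lambda(s_k)$. By \eqref{error}, $\|x_{k+1}\|/\|x_k\|\to1$. For fixed $l$ and large $k$, the vector $y=\sum_{i=0}^{l-1}\lambda_0^{-i}x_{k+i}$ thus satisfies
\[
\|y\|\ge\frac{l\,\|x_k\|}{2\log_2(l+1)}\ands\|(M_0-\lambda_0)y\|\le3\|x_k\| .
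\]
Moreover, $\|(M_j-\lambda_j)y\|/\|y\|\to0$ for each $j\ge1$ along a suitable sequence of $k$. So there is a normalized block sequence $(y_n)$ with $\sum_n\|(M_j-\lambda_j)y_n\|<\infty$ for every $j\ge0$. Let $\cX_\lambda$ be its closed span. Each $M_j-\lambda_j$ is compact on $\cX_\lambda$, and hence so is each $\Op(f)-f(\lambda)$.

\smallskip
{\em Step 4: the symbol.} For $T\in\cB(\cX,\cG)$, let $\tau(T)$ be the supremum, over all infinite dimensional subspaces of $\cX$, of the infimum of $\|Tx\|$ on the unit sphere of the subspace. Compact perturbations do not change $\tau$. We have $\tau(T)\le4\tn{T}$, by the following standard argument. Every block subspace contains $2n$ successive vectors of norm at most $1$ whose sum has norm at least $n$. Otherwise, by iteration, a sum of $(2n)^m$ successive unit vectors would have norm at most $n^m$ for all $m$, contrary to (a). Dividing such a sum by $4n$ gives a vector $y$ with $\|y\|\ge\frac14$ and $\|y\|_{(n)}\le1$. It remains to note that every infinite dimensional subspace contains an arbitrarily small perturbation of a block subspace.

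Let $F\in\cB(\cX)$. By (b) and Step 3, there are trigonometric polynomials $f_m$ with
\[
\tau(F-\Op(f_m))\to0\ands\tau(\Op(f_m-f_l))\to0\qquad(m,l\to\infty).
\]
Restriction to $\cX_\lambda$ shows that $|f(\lambda)|\le\tau(\Op(f))$. So the $f_m$ converge uniformly to a function $\sigma_F$, and $F-\sigma_F(\lambda)I$ is strictly singular on $\cX_\lambda$. This property determines $\sigma_F(\lambda)$. It follows that $\sigma$ is a unital homomorphism that vanishes on the compact operators and satisfies (1) and (2).

Now let $F$ be Fredholm. Then $\sigma_F$ has no zeros, and $F$ is bounded below by some $c>0$ on a subspace of finite codimension. Take $m$ so large that $f_m$ is homotopic to $\sigma_F$ through nowhere vanishing functions, and $E=\Op(f_m)-F$ has $\tau(E)<c$. For $0\le t\le1$, the operator $F+tE$ has norm at least $c-\tau(E)$ on every infinite dimensional subspace, so it is upper semi-Fredholm. Hence $F$ and $\Op(f_m)$ have the same index. Write $f_m=\lambda^ge^h$ with $h\in\cC$. The index of $\Op(\lambda^ge^{th})$ does not depend on $t$. Since $M_0$ has index $-1$ and the other $M_j$ are invertible, (3) follows.
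\end{proof}

The obstruction to additivity is contained in the next lemma. Let $Q=[0,1]^2$, and let $\mathbb D$ be the closed unit disc.

\begin{lemma}\label{L:square}
Let $t_1,t_2:Q\times\mathbb D\to\BC$ and $h:Q\times\mathbb D\to\BR$ be continuous functions of $(x,y,\zeta)$ such that:
\begin{itemize}
\item[(i)] $t_1=0$ for $x\in\{0,1\}$, and $t_2=0$ for $y\in\{0,1\}$;
\item[(ii)] if $|\zeta|=1$ and $\bar\zeta t_1+t_2=0$, then $t_1=t_2=0$;
\item[(iii)] if $t_1=t_2=0$, then $h\in\BZ$.
\end{itemize}
Then the maximum of $h(\,\cdot\,,0)$ over the four corners of $Q$ is attained at least twice.
\end{lemma}

\begin{proof}[\bf Proof]
Otherwise there is a half-integer $c$ such that $h(\,\cdot\,,0)>c$ at exactly one corner. For $(q,\zeta)\in\partial Q\times\BT$ and $0\le r\le1$ put
\[
H_r(q,\zeta)=\big(\bar\zeta t_1(q,r\zeta)+t_2(q,r\zeta),\ h(q,r\zeta)-c\big)\in\BC\times\BR .
\]
By (i) and (iii), $H_r$ has no zeros, so it can be normalized to a map from the torus $\partial Q\times\BT$ to $S^2$. By (ii) and (iii), $H_1$ extends without zeros to $Q\times\BT$. Hence these maps have degree $0$.

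The normalized map $H_0$ sends the circle over each corner to a pole. So its degree is the sum of the degrees of four maps of $2$-spheres, one for each side of $Q$. Over the sides $x=0$ and $x=1$ the map does not depend on $\zeta$, and the degree is $0$. Over the other two sides it is obtained by rotating a path with polar endpoints about the polar axis. One of these paths joins opposite poles, so it can be deformed to a meridian, and it gives degree $\pm1$. The other is a loop, so it can be contracted, and it gives degree $0$. The total is $\pm1$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:index}]
Clearly $0\in\ISC(\cX,\cY)$. If $F=I-ST$ is Fredholm, then its positive powers have the form $I-S'T$. If $F'$ is an inverse of $F$ modulo the compact operators, then so is $I+F'ST$. Hence (1) implies (2); compare \cite[Proposition 1.7]{tHL24}.

Conversely, let $\BI=\bigcup_{j\ge1}k_j\BZ$, and take $\cX$ from Proposition \ref{P:symbol}. On $\BT^\infty$ put
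\[
u_j=\lambda_0^{-k_j}\lambda_{3j}\ands\zeta_j=\operatorname{Re}\lambda_{3j-1}+i\operatorname{Re}\lambda_{3j-2}\qquad(j\ge1).
\]
Choose a smooth $\chi\ge0$ on $\BT$ with zero set $\{\operatorname{Re}z\ge0\}$. Choose smooth functions $\psi$ and $\eta$ on $\BC$ with $\psi=1$ on $\BT$ and $\psi(\zeta)(1-\zeta\eta(\zeta))=0$ everywhere. Put $\chi_j=\varepsilon_j\chi(u_j)$, with $\varepsilon_j>0$ so small that we may assume $\|\Op(\zeta_j\chi_j)\|\to0$. Consider the following countable system of linear equations for functions $t_1,t_2,\ldots$ on $\BT^\infty$:
\begin{equation}\label{system}
\chi(-u_j)t_j=0,\qquad \psi(\zeta_i)\psi(\zeta_j)\big(\zeta_j\chi_jt_i-\zeta_i\chi_it_j\big)=0\qquad(i,j\ge1).
\end{equation}
For each $l$ it has the solution with $t_l=\chi_l$ and $t_j=\zeta_j\chi_j\eta(\zeta_l)$ for $j\ne l$. Let $G_l:\cX\to c_0(\cX)$ have the corresponding coordinates $\Op(\chi_l)$ and $\Op(\zeta_j\chi_j)\Op(\eta(\zeta_l))$. Enumerate the equations, apply $\Op$ to the coefficients of the $n$-th one, and scale the result to have norm at most $1/n$. This defines the $n$-th coordinate of an operator $P$ on $c_0(\cX)$.

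Each $PG_l$ has compact coordinates whose norms tend to $0$, and $\cX$ has a basis. So $PG_l=\rho_l\sum_mK_{l,m}$, with scalars $\rho_l$ and finite rank operators $K_{l,m}$ of norm at most $4^{-l-m}$. Let $\cW$ be the $c_0$-sum of the ranges of the $K_{l,m}$. Define a compact operator $K:\cW\to c_0(\cX)$ by $Kw=\sum2^{-l-m}w_{l,m}$. Then $PG_l=KG_l'$ for some $G_l'\in\cB(\cX,\cW)$. Put
\[
\cY=\{(x,w)\in c_0(\cX)\oplus\cW:\ Px=Kw\}\oplus c_0 .
\]
Both $\cX$ and $\cY$ are separable and admit Fredholm operators of every index.

The pair $(G_l,G_l')$ maps $\cX$ into $\cY$, so $\Op(\chi_l)$ factors through $\cY$. Given $n\in\BZ$, choose a smooth $\gamma:\BT\to\BT$ of degree $n$ that equals $1$ near $\{\operatorname{Re}z\ge0\}$. Then $\gamma(u_l)=1-f\chi_l$ for some $f\in\cC$. So $I-\Op(f)\Op(\chi_l)$ is Fredholm of index $nk_l$. This proves that $\BI\subset\ISC(\cX,\cY)$.

For the reverse inclusion, let $F=I-ST$ be Fredholm, with $T\in\cB(\cX,\cY)$ and $S\in\cB(\cY,\cX)$. Let $t_j$ be the symbol of the $j$-th $\cX$-coordinate of $T$. Since $K$ is compact, the $t_j$ solve \eqref{system}. In particular, $t_j=0$ wherever $\operatorname{Re}u_j\ge0$. We claim that
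\begin{equation}\label{vanish}
t_j(\lambda)=0\mbox{ for all }j\ \Longrightarrow\ \sigma_F(\lambda)=1 .
\end{equation}
Indeed, $\cY$ lies in a $c_0$-sum of copies of $\cX$ and finite dimensional spaces, and under this hypothesis every coordinate of $T$ is strictly singular on $\cX_\lambda$. If $T$ were bounded below on an infinite dimensional subspace of $\cX_\lambda$, a gliding hump argument would give a copy of $c_0$ in $\cX$. So $T$, and with it $ST$, is strictly singular on $\cX_\lambda$. This proves \eqref{vanish}.

Use the $u_j$ in place of the $\lambda_{3j}$ as coordinates on $\BT^\infty$. By \eqref{vanish}, $\sigma_F=1$ on the subtorus where all $u_j$ equal $1$. Hence $\sigma_F$ is homotopic to a finite product $\prod u_j^{a_j}$, and $F$ has index $\sum a_jk_j$. It suffices to show that at most one $a_j$ is nonzero.

Suppose, after relabelling, that $a_1a_2\ne0$. Map $Q\times\mathbb D$ continuously into $\BT^\infty$ in such a way that
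\[
\lambda_0=1,\quad u_1=e^{2\pi ix},\quad u_2=e^{2\pi iy},\quad u_j=1\ (j>2),\quad\zeta_1=\zeta,\quad\zeta_2=1,
\]
with all remaining coordinates depending only on $\zeta$. On $Q\times\mathbb D$ we have $t_j=0$ for $j>2$, and $\sigma_F=|\sigma_F|e^{2\pi ih}$ with $h$ continuous. So (i) and (iii) of Lemma \ref{L:square} hold. For $|\zeta|=1$, \eqref{system} gives $\chi_2\bar\zeta t_1=\chi_1t_2$. If also $\bar\zeta t_1+t_2=0$, then $(\chi_1+\chi_2)t_2=0$. Since $t_2=0$ wherever $\chi_2=0$, we get $t_2=0$ and then $t_1=0$. This is (ii). But the values of $h$ at the corners are $h_0$, $h_0+a_1$, $h_0+a_2$ and $h_0+a_1+a_2$ for some $h_0$, and their maximum is attained only once. This contradicts Lemma \ref{L:square}.
\end{proof}

\section{Some classical spaces on which SC can be characterized}\label{S:classical}

A Banach space $\cZ$ has the {\em primary factorization property} if, for each $T\in\cB(\cZ)$, the identity $I_\cZ$ factors through $T$ or through $I_\cZ-T$. In that case, if $I_\cZ$ factors through a sum of two operators, then it factors through one of them. The spaces $c_0$, $\ell^p$ and $L^p[0,1]$ for $1\le p\le\infty$, and $C[0,1]$ have this property and are isomorphic to their squares; see \cite{DJ10,AHK26} and the references there.

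\begin{theorem}\label{T:classical}
Let $\cX$ be any Banach space. Let $\cY=\cZ_1\oplus\cdots\oplus\cZ_n$, where each $\cZ_i$ is isomorphic to its square and has the primary factorization property. For $U\in\cB(\cX)$ and $V\in\cB(\cY)$ the following are equivalent:
\begin{itemize}
\item[(1)] $U$ and $V$ are SC;
\item[(2)] $U$ and $V$ are EAE, and $U$ is the sum of an invertible operator and an operator that factors through $\cY$.
\end{itemize}
\end{theorem}

For $\cX=\cY$ the second condition in (2) always holds. So Theorem \ref{T:main} shows that the factorization property cannot be omitted.

The proof uses two lemmas. For $\cZ\simeq\cZ\oplus\cZ$, the operators that factor through $\cZ$ are closed under addition. Call an operator {\em $\cZ$-invertible} if it differs from an invertible operator by one that factors through $\cZ$.

\begin{lemma}\label{L:corner}
Let $\cZ\simeq\cZ\oplus\cZ$, and let $\cW_1$ and $\cW_2$ contain complemented copies of $\cZ$. If $E:\cW_1\oplus\cZ\to\cW_2\oplus\cZ$ is $\cZ$-invertible, then so is its corner $E_{11}:\cW_1\to\cW_2$.
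\end{lemma}

\begin{proof}[\bf Proof]
Write $\cW_i=\cW_i'\oplus\cZ$. Let $J_i:\cW_i\to\cW_i\oplus\cZ$ be an isomorphism that is the identity on $\cW_i'$ and maps $\cZ$ onto $\cZ\oplus\cZ$. Then $E_{11}-J_2^{-1}EJ_1$ factors through $\cZ$.
\end{proof}

\begin{lemma}\label{L:cancel}
Let $\cZ\simeq\cZ\oplus\cZ$ have the primary factorization property, and let $\cY$ be any Banach space with a complemented copy of $\cZ$. If $U$ and $V\oplus I_\cZ$ are SC, then so are $U$ and $V$.
\end{lemma}

\begin{proof}[\bf Proof]
If $I_\cZ$ factors through $V$, then $V$ is equivalent to an operator of the form $V_0\oplus I_\cZ$, hence to $V\oplus I_\cZ$, and we are done. So assume that it does not.

Take a coupling of $U$ and $V\oplus I_\cZ$ whose corner on $\cY\oplus\cZ$ is invertible. Its compression to $\cX\oplus\cY$ is invertible, with inverse the Schur complement of $I_\cZ$ in the inverse of the coupling. This compression is thus a coupling \eqref{MC} of $U$ and $V$, and $d$ is $\cZ$-invertible by Lemma \ref{L:corner}. Multiplying on the left by $\sbm{I&0\\x&I}$ and on the right by $\sbm{I&y\\0&I}$ gives another coupling of $U$ and $V$, in which $d$ is replaced by
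\begin{equation}\label{newd}
d+xb+cy+xUy .
\end{equation}
We shall make this operator invertible, keeping the names of the entries after each change.

Since $cb'+dV=I_\cY$, there are operators $p$ and $r$ with $pcr=I_\cZ$. Using only one half of $\cZ\simeq\cZ\oplus\cZ$, we can arrange that $\kr p$ contains a complemented copy of $\cZ$. The choice $x=0$, $y=-rpd$ leaves $c$ unchanged and gives $pd=0$.

In the same way, $c'b+Vd=I_\cY$ gives operators $l$ and $j$ with $lbj=I_\cZ$, such that $\kr(lb)$ contains a complemented copy of $\cZ$. The choice $x=-djl$, $y=0$ leaves $b$ and $pc$ unchanged, preserves $pd=0$, and gives $dj=0$. After both changes $d$ is still $\cZ$-invertible.

Decompose the domain of $d$ as $j\cZ\oplus\kr(lb)$ and its codomain as $cr\cZ\oplus\kr p$, and identify both first summands with $\cZ$. Then $d=0\oplus d_0$. By Lemma \ref{L:corner}, $d_0-BA$ is invertible for some $A:\kr(lb)\to\cZ$ and $B:\cZ\to\kr p$. Take $x=Bl$ and $y=r[I\ A]$, and put $H=lUr$. Then \eqref{newd} equals
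\[
\mat{I&A\\B+BH&d_0+BHA}.
\]
The Schur complement of $I$ is $d_0-BA$, so this operator is invertible. Hence $U$ and $V$ are SC.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:classical}]
By \eqref{SC}, (1) implies (2). Assume (2). Then $U$ is equivalent to some $I_\cX-ST$, so it is SC with $V'=I_\cY-TS$ and with $V'\oplus I_\cY$. In particular $V'$ and $V$ are EAE, so $V'\oplus I_\cY$ and $V\oplus I_\cY$ are equivalent. Thus $U$ is SC with $V\oplus I_{\cZ_1}\oplus\cdots\oplus I_{\cZ_n}$. Now apply Lemma \ref{L:cancel} $n$ times.
\end{proof}

\begin{corollary}\label{C:classical}
EAE and SC coincide for all $U\in\cB(\cX)$ and $V\in\cB(\cY)$ in each of the following cases:
\begin{itemize}
\item[(1)] $\cY$ is as in Theorem \ref{T:classical}, and one of $\cX$ and $\cY$ is isomorphic to a complemented subspace of the other;
\item[(2)] $\cY$ is a finite direct sum of spaces $c_0$ and $\ell^p$, $1\le p\le\infty$, and $\cX$ and $\cY$ are not essentially incomparable.
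\end{itemize}
\end{corollary}

\begin{proof}[\bf Proof]
Let $E$ be a coupling of $U$ and $V$. We must show that $U$ is $\cY$-invertible. If $\cX$ is complemented in $\cY$, then $U-I$ factors through $\cY$. If $\cY$ is complemented in $\cX$, apply Lemma \ref{L:corner} to $E$. This settles (1).

In case (2), each summand of $\cY$ either has a complemented copy in $\cX$ or is essentially incomparable with $\cX$ \cite{G94}. Write $\cY=\cY'\oplus\cY''$ accordingly, so that $\cY'\ne\{0\}$. The summands are isomorphic to their squares, so $\cX\oplus\cY'\simeq\cX$, and this space is essentially incomparable with $\cY''$. As in the proof of \cite[Theorem 2.1]{tHMRR19}, the off-diagonal entries of $E$ with respect to $(\cX\oplus\cY')\oplus\cY''$ are inessential. Hence the compression $E'$ of $E$ to $\cX\oplus\cY'$ is Fredholm. Choose a Fredholm operator $F$ on $\cY'$ such that $E'(I_\cX\oplus F)$ has index $0$. This operator is a finite rank perturbation of an invertible one, and its corner on $\cX$ is $U$. By Lemma \ref{L:corner}, $U$ is $\cY'$-invertible, hence $\cY$-invertible.
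\end{proof}

For $\cY$ as in (2) and every Banach space $\cX$, Corollary \ref{C:classical} and \cite[Theorem 2.1]{tHMRR19} together decide which EAE pairs are SC. We have no such description for arbitrary pairs of spaces, and we do not know whether the space in Theorem \ref{T:main} can be chosen reflexive.

\end{document}
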